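\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[A finitary Jin theorem]{A finitary Jin theorem and long progressions in sumsets of sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Jin, refined by Bergelson, Furstenberg and Weiss, the sum of two sets of positive upper Banach density contains long pieces of a Bohr set. A finite counterpart is Green's theorem: if $A,B\subseteq\{1,\ldots,N\}$ have fixed densities, then $A+B$ contains an arithmetic progression of length $\exp(c\sqrt{\log N})$. The known proofs of this bound break down when both densities are as small as $1/\log N$.

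We show that $A+B$ contains a progression of length $\exp((\log N)^{1/2-o(1)})$ as long as the densities are at least $\exp(-(\log N)^{o(1)})$. This comes from a finitary form of Jin's Theorem: $A-B$ covers all but a proportion $2^{-p}$ of a translated Bohr set whose rank is linear in $p$ and polylogarithmic in the densities. The idea of the proof is to sift twice.
\end{abstract}

\maketitle

The \emph{density} of a subset $A$ of a finite set $I$ is $|A|/|I|$. For two sets of densities $\alpha,\beta>0$ we put
$$L:=1+\log\frac1{\alpha\beta}.$$
Characters $\gamma_1,\ldots,\gamma_d$ of a finite abelian group $G$ and a number $\rho>0$ determine the \emph{Bohr set} $\{x\in G:|\gamma_i(x)-1|\le\rho\text{ for all }i\}$ of \emph{rank} $d\ge1$ and \emph{radius} $\rho$. The letter $c$ and the constants hidden in $O(\cdot)$ are positive and absolute, and may change from line to line.

Jin (\cite{Jin02}) proved that $A-B$ is piecewise syndetic if $A,B\subseteq\Z$ have positive upper Banach density, and Bergelson, Furstenberg and Weiss (\cite{BFW06}) showed that it is even piecewise Bohr. Beiglb\"ock (\cite{Bei11}) explained both facts by finding in $A-B$ a translate of each finite part of a large difference set $C-C$, to which F\o lner's Theorem (\cite{Fol54}) applies. These results leave open how large the structured pieces are, and how sparse $A$ and $B$ may be.

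The standard test question asks for the longest arithmetic progression in $A+B$, where $A,B\subseteq\{1,\ldots,N\}$ have densities $\alpha\ge\beta$. Improving on Bourgain (\cite{Bou90}), Green (\cite{Gre02}) found one of length $\exp(c\sqrt{\alpha\beta\log N}-\log\log N)$. Following work of Croot and Sisask (\cite{CS10}), Croot, \L aba and Sisask (\cite{CLS13}) obtained
$$\exp\Big(c\sqrt{\alpha\log N/\log^3(2/\beta)}-\log(\beta^{-1}\log N)\Big).$$
Both bounds are trivial for $\alpha\le1/\log N$. The method of Kelley and Meka (\cite{KM23}) reaches much sparser sets, but loses in the exponent: in the sharpened form of Bloom and Sisask (\cite{BS23b}) it leads to the length $\exp((\log N)^{1/3-o(1)})$. We show that this loss can be avoided.

\begin{theorem}\label{APs}
Let $A,B\subseteq\{1,\ldots,N\}$ have densities $\alpha,\beta>0$. Then $A+B$ contains an arithmetic progression of length at least
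$$\frac12\exp\Big(c\min\Big\{\frac{\sqrt{\log N}}{L^{5/2}},\ \frac{\log N}{L^7}\Big\}\Big).$$
\end{theorem}

The first term is the minimum for $L\le(\log N)^{1/9}$. For example, if $A$ and $B$ each contain a fixed proportion of the primes up to $N$, we get the length $\exp(c\sqrt{\log N}/(\log\log N)^{5/2})$ for large $N$. Theorem \ref{APs} is a consequence of the following finitary versions of the theorems of F\o lner and Jin.

\begin{theorem}\label{FiniteJin}
Let $G$ be a finite abelian group, let $A,B\subseteq G$ have densities $\alpha,\beta>0$ and let $p\ge1$ be an integer. There is a Bohr set $U$ of rank $O(pL^5)$ and radius at least $\exp(-O(L^2+L\log p))$ such that
\begin{enumerate}
\item[(i)] $A-B$ contains all but at most $2^{-p}|U|$ elements of some translate of $U$;
\item[(ii)] $A-B$ contains a translate of every set $E\subseteq U$ with $|E|\le2^p$.
\end{enumerate}
\end{theorem}

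In earlier statements of this type the rank is either polynomial in the inverse density, as in the bound $O(p\alpha^{-1}\log^3(2/\beta))$ of \cite{CLS13}, or superlinear in $p$, as in the bounds $O(p^4L^5)$ of \cite{KM23,BS23a} and $O(p^2L^5)$ of \cite{BS23b}. Our gain thus concerns the case where both sets are sparse. For fixed densities we recover Green's exponent $1/2$ and do not improve it.

Theorems \ref{APs} and \ref{FiniteJin} are proved in Section 1. Section 2 replaces density by a small sumset hypothesis. In Section 3 we return to infinite sets and discuss what is left open.

\section*{1\ \ \ Proof by double sifting}

The shift used in \cite{Bei11} is elementary in a finite group. The average of $|A\cap(B+x)|$ over $x\in G$ is $\alpha\beta|G|$, so for some $x$ the set $C:=A\cap(B+x)$ satisfies
\begin{equation}\label{shift}
|C|\ge\alpha\beta|G|\qquad\text{and}\qquad x+C-C\subseteq A-B.
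\end{equation}
It remains to understand $C-C$. For a Bohr set $V$ of rank $d$ we write $V_\delta$ for the Bohr set with the same characters and $\delta$ times the radius. We call $V$ \emph{regular} if $\big||V_{1+\eta}|-|V|\big|\le100d|\eta||V|$ whenever $|\eta|\le1/(100d)$.

\begin{lemma}\label{Increment}
Let $V$ be a regular Bohr set of rank $d$ and radius $\rho$, and let $C\subseteq V$ have density $\sigma>0$ in $V$. Let $L\ge1+\log(1/\sigma)$ and let $p\ge1$ be an integer. Then one of the following holds.
\begin{enumerate}
\item[(a)] There are a regular Bohr set $U=V_\delta$ with $\delta\ge c\sigma/d$ and $x\in G$ such that $|(x+U)\setminus(C-C)|\le2^{-p}|U|$.
\item[(b)] There are a regular Bohr set $V^*$ of rank at most $d+O(pL^4)$ and radius at least $c\rho\sigma^{17}/(d^5pL^4)$ and $x\in G$ such that $|C\cap(x+V^*)|\ge1.4\,\sigma|V^*|$.
\end{enumerate}
\end{lemma}

We collect the tools before giving the proof. Bohr sets are symmetric and satisfy $V_\delta+V_{\delta'}\subseteq V_{\delta+\delta'}$. For every Bohr set $V$ there is $\delta\in[1/2,1]$ such that $V_\delta$ is regular, and a Bohr set of rank $d$ and radius $\rho\le2$ has at least $(\rho/2\pi)^d|G|$ elements. (See \cite[Section 4.4]{TV06} and the appendix of \cite{BS23a}.) The symbols $\E_{x\in X}$ and $\Prob_{x\in X}$ refer to a uniform element of $X$, and different variables are independent. We write $kT$ for the $k$-fold sumset of $T$.

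The first tool is the almost-periodicity theorem of Croot and Sisask (\cite{CS10}), in a form close to \cite[Theorem 5.1]{SS16}. We recall the argument, because the way in which the two parameters $K,K'$ enter matters to us.

\begin{lemma}\label{CS}
Let $S,Y,Z,W\subseteq G$ be non-empty, let $k\ge1$ be an integer, and assume that $|S+W|\le K|S|$ and $|Z|\le K'|Y|$, where $K,K'\ge2$. There is a set $T\subseteq W$ with $|T|\ge\exp(-O(k^2\log K\log K'))|W|$ such that for all $t\in kT-kT$
$$\big|\Prob_{x\in S,\,y\in Y}(x+y+t\in Z)-\Prob_{x\in S,\,y\in Y}(x+y\in Z)\big|\le0.01.$$
\end{lemma}

\begin{proof}
Put $r:=2+\log K'$, let $\|\cdot\|$ be the norm of $\ell^r(G)$, and set $\phi(y):=\E_{x\in S}1_Z(x+y)$. For $\mathbf x\in G^m$ set $\phi_{\mathbf x}(y):=\frac1m\sum_i1_Z(x_i+y)$. By the Marcinkiewicz--Zygmund inequality,
$$\E_{\mathbf x\in S^m}\|\phi_{\mathbf x}-\phi\|^r\le\big(O(r/m)\big)^{r/2}\sum_{y}\E_{x\in S}|1_Z(x+y)-\phi(y)|^r\le\big(O(r/m)\big)^{r/2}\cdot2|Z|.$$
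So at least half of the tuples in $S^m$ are \emph{good}, in the sense that $\|\phi_{\mathbf x}-\phi\|\le\theta|Z|^{1/r}$ with $\theta=O(\sqrt{r/m})$. Since $|(S+W)^m|\le K^m|S|^m$, there is $\mathbf u\in(S+W)^m$ for which the set $T$ of those $t\in W$ with $\mathbf u-(t,\ldots,t)$ good has at least $|W|/(2K^m)$ elements. For $t\in T$ we have $\|\phi_{\mathbf u}-\phi(\cdot+t)\|\le\theta|Z|^{1/r}$. Hence $\|\phi(\cdot+t)-\phi\|\le2k\theta|Z|^{1/r}$ for $t\in kT-kT$. By H\"older's inequality the difference to be estimated is at most $2k\theta(|Z|/|Y|)^{1/r}\le2ek\theta$, which is below $0.01$ for a suitable $m=O(k^2r)$.
\end{proof}

The second tool is Sanders' local version of Chang's lemma, see \cite[Proposition 5.3]{SS16}.

\begin{lemma}\label{Chang}
Let $W$ be a regular Bohr set of rank $d$ and radius $\rho$. Let $T\subseteq W$ satisfy $|T|\ge e^{-D}|W|$ with $D\ge1$, and let $0<\nu\le1$. There is a regular Bohr set of rank at most $d+O(D)$ and radius at least $c\rho\nu/(d^2D)$ on which $|\gamma-1|\le\nu$ for every character $\gamma$ with $|\E_{t\in T}\gamma(t)|\ge1/2$.
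\end{lemma}

Kelley and Meka apply almost-periodicity to two sets which are obtained by \emph{sifting}, that is, by intersecting $O(p)$ random translates of $C$. Both $\log K$ and $\log K'$ are then of order $pL$, and this is where a factor $p^2$ comes from. We keep from their sifting only a bound on a second moment. This allows us to sift again with a \emph{bounded} number of translates, and in the resulting pair of sets only one depends on $p$.

\begin{proof}[Proof of Lemma \ref{Increment}.]
Choose $\delta$ between $\sigma/(80000d)$ and $\sigma/(40000d)$ such that $U:=V_\delta$ is regular. We assume that (a) fails for this $U$ and derive (b). For real functions on $G$ write $f_1\circ f_2(s):=|V|^{-1}\sum_wf_1(w)f_2(w+s)$, and put
$$f:=\sigma^{-1}1_C,\qquad h:=f-1_V,\qquad F:=f\circ f,\qquad H:=h\circ h.$$
Then $0\le F\le1/\sigma$, and $F$ vanishes outside $C-C$.

\smallskip\noindent
\emph{Step 1: a large moment.} Let $s\in U-U$. As $V_{1-2\delta}\subseteq V\cap(V\pm s)$, regularity gives $|V\setminus(V\pm s)|\le\sigma|V|/200$. Therefore $f\circ1_V(s)$, $1_V\circ f(s)$ and $1_V\circ1_V(s)$ all lie in $[0.995,1]$, and
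\begin{equation}\label{HF}
|1+H(s)-F(s)|\le0.01.
\end{equation}
In Steps 1 and 2, $\E$ denotes the average over $u,v\in U$. For every integer $j\ge1$,
$$\E H(u-v)^j=|V|^{-j}\sum_{\mathbf w\in G^j}\Big(\E_{u\in U}\prod_{i=1}^jh(w_i+u)\Big)^2\ge0.$$
Since (a) fails, $F(u-v)=0$ with probability at least $2^{-p}$. So \eqref{HF} yields $\E H(u-v)^j\ge2^{-p}\,0.99^j$ for even $j$. With $r:=40p$ we obtain
$$\E\big(1+H(u-v)\big)^r\ge2^{-p}\sum_{j\text{ even}}\binom rj0.99^j\ge2^{-p-1}\,1.99^r.$$
By \eqref{HF} and Minkowski's inequality, $(\E F(u-v)^r)^{1/r}\ge1.99\cdot2^{-1/20}-0.01\ge1.9$. Writing $M:=\E F(u-v)^r$ and using H\"older's inequality, we arrive at
\begin{equation}\label{moment}
M\ge1.9^r\qquad\text{and}\qquad\E F(u-v)^{r+1}\ge1.9\,M.
\end{equation}

\smallskip\noindent
\emph{Step 2: the first sifting.} For $\mathbf w\in G^r$ let $X_{\mathbf w}:=\{u\in U:w_i+u\in C\text{ for all }i\}$, and give $\mathbf w$ the weight $\omega(\mathbf w):=(\sigma^2|V|)^{-r}|X_{\mathbf w}|^2/|U|^2$. Tuples of weight zero are omitted from all sums. Expanding $F(u-v)=|V|^{-1}\sum_wf(w+u)f(w+v)$ shows that
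$$\sum_{\mathbf w}\omega(\mathbf w)=M\qquad\text{and}\qquad\sum_{\mathbf w}\omega(\mathbf w)\,\E_{u,v\in X_{\mathbf w}}F(u-v)=\E F(u-v)^{r+1}.$$
Only tuples in $(V+U)^r$ have positive weight, and $|V+U|\le1.01|V|$. Hence the tuples with $|X_{\mathbf w}|<\sigma^{r+1}|U|$ contribute at most
$$(1.01|V|)^r\cdot(\sigma^2|V|)^{-r}\sigma^{2r+2}\cdot\sigma^{-1}\le1.01^r\le0.1\,M$$
to the second sum. By \eqref{moment} there is thus a set $X\subseteq U$ with $|X|\ge\sigma^{r+1}|U|$ and $\E_{u,v\in X}F(u-v)\ge1.8$. The function $g(w):=\E_{u\in X}f(w+u)$ then satisfies
\begin{equation}\label{second}
\sum_wg(w)=|V|\qquad\text{and}\qquad\sum_wg(w)^2\ge1.8\,|V|.
\end{equation}

\smallskip\noindent
\emph{Step 3: the second sifting.} Let $q:=31$ and $Z:=\{w:g(w)\ge1.5\}$. By \eqref{second} and Jensen's inequality for the probability distribution $g/|V|$,
\begin{equation}\label{level}
|Z|\le|V|,\qquad\sum_wg(w)^q\ge1.8^{30}|V|,\qquad\sum_{w\notin Z}g(w)^q\le1.5^{30}|V|.
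\end{equation}
In particular $Z\neq\emptyset$. Choose $\delta',\delta''$ between $1/(200d)$ and $1/(100d)$ such that $U':=U_{\delta'}$ and $U'':=U'_{\delta''}$ are regular. Then $|U+U'|\le2|U|$ and $|U'+U''|\le2|U'|$. For $\mathbf v\in G^q$ let
$$S_{\mathbf v}:=\{x\in U':v_i-x\in X\text{ for all }i\},\qquad Y_{\mathbf v}:=\{y\in G:v_i+y\in C\text{ for all }i\},$$
and give $\mathbf v$ the weight $\omega'(\mathbf v):=(\sigma|X|)^{-q}|S_{\mathbf v}||Y_{\mathbf v}|/|U'|$. Since
$$g(x+y)=\frac1{\sigma|X|}\sum_{v\in G}1_X(v-x)1_C(v+y),$$
we have for every function $\phi$ on $G$
\begin{equation}\label{expand}
\sum_wg(w)^q\phi(w)=\E_{x\in U'}\sum_{y\in G}g(x+y)^q\phi(x+y)=\sum_{\mathbf v}\omega'(\mathbf v)\,\E_{x\in S_{\mathbf v},\,y\in Y_{\mathbf v}}\phi(x+y).
\end{equation}

Put $\xi:=(\sigma|X|/(2|U|))^q$ and call $\mathbf v$ \emph{admissible} if $|Y_{\mathbf v}|\ge\sigma^q|V|$ and $|S_{\mathbf v}|\ge\xi|U'|$. Because $\sum_{\mathbf v}|S_{\mathbf v}|=|U'||X|^q$, the tuples violating the first condition have total weight at most $|V|$. Only tuples in $(U+U')^q$ have positive weight, and always $|Y_{\mathbf v}|\le|V|$. So the tuples violating the second condition have total weight at most $(2|U|)^q(\sigma|X|)^{-q}\xi|V|=|V|$. By \eqref{level} and \eqref{expand} with $\phi=1$, the admissible tuples therefore have total weight at least $\frac12\cdot1.8^{30}|V|$. Now take for $\phi$ the indicator of the complement of $Z$. As $2(1.5/1.8)^{30}<0.01$, some admissible tuple yields sets $S\subseteq U'$ and $Y$ with
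\begin{equation}\label{pair}
|S|\ge\xi|U'|,\qquad|Y|\ge\sigma^{31}|V|,\qquad\Prob_{x\in S,\,y\in Y}(x+y\in Z)\ge0.99.
\end{equation}
Here $\log(2/\xi)=O(pL)$, whereas the bound for $Y$ does not involve $p$.

\smallskip\noindent
\emph{Step 4: almost-periodicity.} Put $\nu:=\sigma^{16}/100$ and pick an integer $k=O(L)$ with $2\cdot4^{-k}\le\nu$. We have $|S+U''|\le2|U'|\le(2/\xi)|S|$ and $|Z|\le\sigma^{-31}|Y|$. Hence Lemma \ref{CS} applies with $W=U''$, $\log K=O(pL)$ and $\log K'=O(L)$. It gives a set $T\subseteq U''$ with $|T|\ge\exp(-O(pL^4))|U''|$ such that, by \eqref{pair}, the function $\psi(z):=\E_{x\in S,\,y\in Y}\,g(x+y+z)$ satisfies
$$\psi(t)\ge1.5\cdot0.98=1.47\qquad\text{for all }t\in kT-kT.$$
Let $V^*$ be the Bohr set which Lemma \ref{Chang} provides for $T\subseteq U''$ and $\nu$. The radius of $U''$ is at least $c\rho\sigma/d^3$, so $V^*$ has the rank and radius required in (b).

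Expand $f=\sum_\gamma\hat f(\gamma)\gamma$ and $\psi=\sum_\gamma\hat\psi(\gamma)\gamma$ into characters. Then $|\hat\psi(\gamma)|\le|\hat f(\gamma)||\E_{y\in Y}\gamma(y)|$, and by the Cauchy--Schwarz inequality and Parseval's identity
$$\sum_\gamma|\hat\psi(\gamma)|\le\Big(\frac{|V|}{\sigma|G|}\Big)^{1/2}\Big(\frac{|G|}{|Y|}\Big)^{1/2}\le\sigma^{-16}.$$
Let $t:=t_1+\ldots+t_k-t_1'-\ldots-t_k'$ with independent uniform $t_i,t_i'\in T$. For $z\in V^*$ we distinguish whether or not $|\E_{t_1\in T}\gamma(t_1)|\ge1/2$ and find
$$|\E_t\psi(t+z)-\E_t\psi(t)|\le\sum_\gamma|\hat\psi(\gamma)|\,|\E_{t_1\in T}\gamma(t_1)|^{2k}\,|\gamma(z)-1|\le\sigma^{-16}\nu=0.01.$$
Thus $\E_{z\in V^*}\E_t\psi(t+z)\ge1.46$. The left side is an average of numbers of the form $\E_{z\in V^*}f(w+z)=|C\cap(w+V^*)|/(\sigma|V^*|)$, and (b) follows.
\end{proof}

Steps 1 and 2 follow \cite{KM23,BS23a}, and Step 4 goes back to Sanders (\cite{San12}) and to Schoen and Sisask (\cite{SS16}). Sifting with two different sets appears in \cite{Bek25}, and repeated sifting was used by Raghavan (\cite{Rag26}) to improve the bounds in Roth's Theorem. The new point here is the unbalanced pair \eqref{pair}.

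\begin{proof}[Proof of Theorem \ref{FiniteJin}.]
Take $C$ as in \eqref{shift}. View $G$ as the regular Bohr set of rank $1$ and radius $1$ given by the trivial character, and apply Lemma \ref{Increment} with $p+2$ in place of $p$. If (b) holds, replace $V$ by $V^*$ and $C$ by $(C-x)\cap V^*$, and repeat. The set $C-C$ can only shrink, while the density grows by a factor $1.4$. So (a) holds after at most $3L$ steps. All ranks that occur are $O(pL^5)$, hence each step multiplies the radius by at least $\exp(-O(L+\log p))$. We end up with a regular Bohr set $W$ of rank $d=O(pL^5)$ and radius at least $\exp(-O(L^2+L\log p))$, and with $x\in G$ such that
$$|(x+W)\setminus(A-B)|\le2^{-p-2}|W|.$$

Put $\delta:=1/(200d)$ and $U:=W_\delta$. Then $|W_{1-\delta}|\ge|W|/2$ and $W_{1-\delta}+U\subseteq W$. So every $u\in U$ satisfies
$$\Prob_{w\in W_{1-\delta}}(x+w+u\notin A-B)\le2^{-p-1}.$$
Summation over $u\in U$ gives (i), and summation over $u\in E$ gives (ii).
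\end{proof}

\begin{proof}[Proof of Theorem \ref{APs}.]
We first prove the statement for $A,B\subseteq\Z/N\Z$ with $N$ prime. Let $Q$ be the minimum in the theorem, so that $\log N\ge QL^5\max\{Q,L^2\}$. Put $p:=\lfloor c_0Q\rfloor$ with a small absolute constant $c_0\le1$. It suffices to find a progression with $2^p$ distinct terms, and we may assume $p\ge1$. Apply Theorem \ref{FiniteJin} to $A$ and $-B$, and let $U$ have rank $d$ and radius $\rho$. Shrinking the radius preserves (ii), so we may take $\rho\le1$. With constants independent of $c_0$ we have
$$\frac{\log N}d\ge\frac c{c_0}\max\{Q,L^2\},\qquad\log\frac{2\pi\cdot2^p}\rho=O(p+L^2+L\log p)=O(\max\{Q,L^2\}).$$
If $c_0$ is small enough, it follows that $(2^{-p}\rho/2\pi)^dN>1$. In particular $2^p<N$, and $U_{2^{-p}}$ contains some $a\neq0$. Then $a,2a,\ldots,2^pa$ are distinct elements of $U$, and by (ii) a translate of this progression lies in $A+B$.

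Given $A,B\subseteq\{1,\ldots,N\}$, reduce them modulo a prime $N'$ with $4N<N'\le8N$. This changes $L$ by a bounded factor. If $s_1,s_2,s_3\in A+B$ satisfy $s_1+s_3\equiv2s_2\pmod{N'}$, then $s_1+s_3=2s_2$, since $|s_1+s_3-2s_2|<4N$. Hence the progression found modulo $N'$ lifts to a progression in $A+B$.
\end{proof}

\section*{2\ \ \ Sets with small sumset}

Progressions in $A+B$ have also been sought when $A$ and $B$ are not dense in an interval and one only knows that $|A+B|\le K\min\{|A|,|B|\}$. The bounds of \cite{CS10,CLS13} in terms of $K$ are trivial once $K\ge\log|A|$. The argument of Section 1 still works for $K$ as large as $\exp((\log|A|)^c)$.

\begin{theorem}\label{Doubling}
Let $A,B\subseteq\Z$ be finite and non-empty with $|A+B|\le K\min\{|A|,|B|\}$, and put $\ell:=1+\log K$. Then $A+B$ contains an arithmetic progression of length at least
$$\frac12\exp\Big(c\min\Big\{\frac{\sqrt{\log|A|}}{\ell^{5/2}},\ \frac{\log|A|}{\ell^7}\Big\}\Big).$$
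\end{theorem}

\begin{proof}
Averaging over $x\in A+B$, we find $x$ such that $C:=A\cap(x-B)$ has at least $|A||B|/|A+B|\ge|A|/K$ elements. Then $x+C-C\subseteq A+B$, so $|C-C|\le K^2|C|$. The Pl\"unnecke--Ruzsa inequality gives $|4C-4C|\le K^{16}|C|\le K^{16}|A|$.

Ruzsa's modelling lemma (\cite[Lemma 5.26]{TV06}) states that for every $N>8|4C-4C|$ there is $C'\subseteq C$ with $|C'|\ge|C|/4$ which is Freiman isomorphic of order $4$ to a set $D\subseteq\Z/N\Z$. Take a prime $N$ with $8K^{16}|A|<N\le16K^{16}|A|$. Then $D$ has density at least $K^{-17}/64$. By the cyclic case of Theorem \ref{APs} proved above, $D-D$ contains a progression of the required length. The induced bijection between $D-D$ and $C'-C'$ is a Freiman isomorphism of order $2$, so it carries this progression to one in $C'-C'\subseteq A+B-x$.
\end{proof}

\section*{3\ \ \ Infinite sets, and the limits of the method}

Write $d^*$ for upper Banach density and $\|\theta\|$ for the distance of $\theta\in\T=\R/\Z$ from $0$. By \cite{BFW06}, if $d^*(A),d^*(B)>0$, then $A-B$ contains a translate of each finite subset of some Bohr set in $\Z$, but no bound on its rank or radius is given. For subsets of prescribed cardinality, Theorem \ref{FiniteJin} supplies such bounds.

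\begin{theorem}\label{Infinite}
Let $A,B\subseteq\Z$ satisfy $\alpha:=d^*(A)>0$ and $\beta:=d^*(B)>0$, and let $p\ge1$ be an integer. There are $d=O(pL^5)$, $\theta_1,\ldots,\theta_d\in\T$ and $\eps\ge\exp(-O(L^2+L\log p))$ such that $A-B$ contains a translate of every set
$$E\subseteq\{n\in\Z:\|n\theta_1\|,\ldots,\|n\theta_d\|<\eps\}\qquad\text{with }|E|\le2^p.$$
\end{theorem}

\begin{proof}
For every $N$, suitable translates of $A$ and $B$ meet $\{1,\ldots,N\}$ in sets $A_N,B_N$ of densities at least $\alpha,\beta$. Reduce these modulo a prime $N'$ with $4N<N'\le8N$ and apply Theorem \ref{FiniteJin}(ii). After repeating characters and shrinking the radius, we may assume that the Bohr sets $U_N$ have a rank $d$ and a radius $\rho$ independent of $N$. Identify the characters defining $U_N$ with a point of $\T^d$. Let $(\theta_1,\ldots,\theta_d)$ be the limit of these points along a subsequence, and put $\eps:=\rho/2\pi$.

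Given $E$, take $N$ in this subsequence so large that $E\subseteq[-N/2,N/2]$ and $E$ reduces to a subset of $U_N$. There are then $s_n\in A_N-B_N$, $n\in E$, such that the integers $s_n-n$ are all congruent modulo $N'$. They lie in $(-2N,2N)$, so they are equal. Thus a translate of $E$ lies in $A_N-B_N$, and hence another lies in $A-B$.
\end{proof}

How far can Theorem \ref{FiniteJin} be improved? Subspaces of $\F_2^n$ show that the rank must grow at least linearly in $L$. We have not tried to optimize the power $L^5$, and the recent refinements of almost-periodicity in \cite{Fei26,HKL26} may well lower it.

The dependence on $p$ is a harder matter. For every $\eps>0$ and all large primes $N$, Ruzsa (\cite{Ruz91}) constructed $A\subseteq\Z/N\Z$ of density at least $1/2-\eps$ such that $A+A$ contains no progression of length $\exp((\log N)^{2/3+\eps})$. By the proof of Theorem \ref{APs}, the factor $p$ in the rank can therefore not be replaced by $p^\theta$ with $\theta<1/2$, even for fixed densities. We do not close the gap between the exponents $1/2$ and $2/3$, and no sharpening of Lemma \ref{Increment} alone can do so, because that lemma is optimal in $p$. To see this, let $n$ be even, $V=G=\F_2^n\times\F_2$, and let $C$ be the graph of $x_1x_2+\ldots+x_{n-1}x_n$. Then $(0,1)\notin C-C$, so (a) fails for $p=n+2$. On the other hand all non-trivial Fourier coefficients of $1_C$ have modulus at most $2^{-n/2-1}$. Hence $C$ has density at most $1/2+2^{j-n/2-1}$ on each affine subspace of codimension $j$, and (b) requires rank at least $n/2-2$.

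\end{document}
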